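\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{st}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}[section]
\newtheorem{rmks}[rmk]{Remarks}

\newcommand{\Cc}{C_c^{\infty}}
\newcommand{\rmap}{\longrightarrow}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Smooth groupoids and the Morita invariance\\ of their cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The aim of this paper is to give a short proof of the invariance theorem of
Crainic and Moerdijk \cite{CM}: the convolution algebras of Morita equivalent
foliation groupoids have the same Hochschild, cyclic and periodic cyclic
homology. The proof makes no use of the foliation. It applies to all smooth
groupoids, Hausdorff or not, and so gives the general statement conjectured in
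\cite{CM}.

The original argument starts from the characterisation of foliation groupoids
as those equivalent to \'etale ones. It compares such a groupoid with its
restriction to a transversal, by means of specially adapted foliation charts,
stability under products with a pair groupoid, an inductive proof of
$H$-unitality, and Wodzicki's excision theorem \cite{Wod}. It then appeals to
the invariance theorem for \'etale groupoids, which rests on the sheaf homology
of \cite{Cra,CrMo}.

We replace all of this by one construction. Two equivalent groupoids sit
inside a larger one, as restrictions to open and closed sets of objects which
meet every orbit. Given such a set $U$, we write down a left linear section of
the convolution product which factors every function through $U$. Inserted in
the classical Morita homotopy, this section contracts the Hochschild complex
of the large groupoid modulo that of the restriction. The only analysis needed
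is the local form of a submersion, a partition of unity, and Fubini's theorem.

The ingredients have precedents. The large groupoid is the usual linking
groupoid (see \cite{SW}). The homotopy is modelled on the one for unital
algebras \cite{McC}, \cite[\S1.2]{Lo}, a version of which is used for open
covers in \cite{CM}; for nonunital algebras see also \cite{Cun}. That a left
linear section of the product implies $H$-unitality is an observation of
Baehr, recorded in \cite[Lemma 3.2]{MS}, and for Lie groups the section is a
familiar one (cf.\ \cite{Me}). The closest work is that of Block and Daenzer
\cite{BD} and of Aretz and Blohmann \cite{AB}, who show that convolution
algebras are quasi-unital and that equivalent groupoids have Morita equivalent
bornological algebras. The projectivity of equivalence bimodules in
\cite[Theorem B]{AB} is the counterpart of our Lemma~\ref{section}. Together
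with a Morita theory for quasi-unital bornological algebras, as in
\cite[Appendix A]{PPTT}, these results indicate another route to the general
theorem for Hausdorff groupoids, and we claim no priority for the statement in
that case. Our contribution is the direct passage from one explicit section to
the theorem. It needs no bornologies, balanced tensor products or resolutions,
and none of the results just mentioned is used.

Section~\ref{sec1} fixes the definitions and Section~\ref{sec2} states the
results. For completeness, Section~\ref{sec3} proves the characterisation
theorem of \cite{CM}. The invariance theorem is proved in Section~\ref{sec4},
which does not depend on Section~\ref{sec3}.

\section{Preliminaries}\label{sec1}

Our references are \cite{MM} for groupoids and \cite{Lo} for cyclic homology.

\paragraph{Groupoids:}
A smooth groupoid $G$ has a manifold of objects $G_0$, which is Hausdorff and
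second countable, and a manifold of arrows $G_1$, which need not be Hausdorff.
Components may have different dimensions. The source and target
$s,t:G_1\to G_0$ are submersions, and $G$ is \emph{\'etale} if they are local
diffeomorphisms. The product $gh$ is defined when $s(g)=t(h)$. For
$X\subset G_0$ we put $G_X=s^{-1}(X)$, $G^X=t^{-1}(X)$ and
$G_X^X=G_X\cap G^X$. The Lie algebroid $\mathfrak g$ has fibers
$\mathfrak g_x=T_{1_x}G_x$, and its anchor $\alpha:\mathfrak g\to TG_0$ is the
restriction of $dt$. The isotropy group $G_x^x$ is a Lie group with Lie algebra
$\ker\alpha_x$.

Let $\mu:X\to G_0$ be a smooth map such that
\begin{equation}\label{surj}
\{(x,g)\in X\times G_1:\ \mu(x)=t(g)\}\rmap G_0,\qquad (x,g)\mapsto s(g),
\end{equation}
is a surjective submersion. The \emph{pullback} $\mu^*G$ is the groupoid over
$X$ whose arrows from $y$ to $x$ are the arrows of $G$ from $\mu(y)$ to
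$\mu(x)$. It is smooth, since its source map is the pullback of (\ref{surj})
along $\mu$. A homomorphism $\varphi:K\to G$ is an \emph{essential equivalence}
if its map on objects $\varphi_0$ satisfies this condition and the induced map
$K\to\varphi_0^*G$ is an isomorphism. Two groupoids are \emph{Morita
equivalent} if both receive an essential equivalence from a third.

\paragraph{Convolution algebras and cyclic homology:}
Choose a positive density on $\mathfrak g$ and spread it over the source fibers
by right translation. This gives a right invariant Haar system $dh$. The
convolution algebra $\Cc(G)$ is the space $\Cc(G_1)$ with the associative
product $ac=m(a\otimes c)$, where
\[
m:\Cc(G_1\times G_1)\rmap\Cc(G_1),\qquad
(mF)(k)=\int_{G_{s(k)}}F(kh^{-1},h)\,dh .
\]
If the density is multiplied by a positive function $\rho$, then
$a\mapsto(\rho\circ s)a$ is an isomorphism from the new algebra to the old one.
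So the choice does not matter, and we get the same algebra as with
half-densities.

On a non-Hausdorff manifold $X$ we use the compact supports of
\cite{CrMoHa,CrMo}, as is done in \cite{CM}. A compactly supported smooth
function on a Hausdorff open set $O\subset X$ defines a germ at each point of
$X$, the germs outside $O$ being zero, and $\Cc(X)$ is the linear span of these
families of germs. By partitions of unity, arbitrarily small sets $O$ suffice.
Restriction to a closed submanifold and integration along the fibers of a
submersion are well defined on these spaces, and are computed on small
generators by the ordinary formulas. The map $m$ is the composite of these two
operations.

As in \cite{CM}, the tensor product is the one for which
$\Cc(X)\otimes\Cc(Y)=\Cc(X\times Y)$. The chain groups are therefore
$C_n(G)=\Cc(G_1^{n+1})$, $n\ge0$, with operators
\begin{align*}
d_j(a_0,\dots,a_n)&=(a_0,\dots,a_ja_{j+1},\dots,a_n)\qquad(0\le j<n),\\
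d_n(a_0,\dots,a_n)&=(a_na_0,a_1,\dots,a_{n-1}),\\
\tau(a_0,\dots,a_n)&=(-1)^n(a_n,a_0,\dots,a_{n-1}).
\end{align*}
Such formulas describe operators on all chains. For example, $d_j$ ($j<n$)
applies $m$ to the variables $j$ and $j+1$, treating the others as parameters.
Put $b'=\sum_{j<n}(-1)^jd_j$ and $b=b'+(-1)^nd_n$, both zero on $C_0$. The
algebra is \emph{$H$-unital} if $(C_*(G),b')$ is acyclic.

The cyclic bicomplex lies in the upper half-plane. Its $p$-th column is
$(C_*(G),b)$ for $p$ even and $(C_*(G),-b')$ for $p$ odd, and its horizontal
maps are alternately $1-\tau$ and $1+\tau+\dots+\tau^n$. The product total
complexes of the columns $p\in\{0,1\}$, $p\ge0$ and $p\in\mathbb Z$ compute
$HH_*$, $HC_*$ and $HP_*$, respectively. Over $\mathbb C$, the groups $HC_*$
are also computed by Connes' complex $C_*(G)/(1-\tau)$. For an $H$-unital
algebra, $HH_*$ is computed by $(C_*(G),b)$. We shall use one elementary fact
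\cite[Lemma 2.7.3]{We}:
\begin{equation}\label{columns}
\begin{minipage}{0.82\textwidth}
\emph{A bicomplex in the upper half-plane with exact columns has an acyclic
product total complex.}
\end{minipage}
\end{equation}
(One finds a primitive of a cycle row by row, starting from the bottom.)

\section{Main results}\label{sec2}

The first statement is the characterisation theorem, Theorem~1 of \cite{CM}.

\begin{st}\label{charact}
The following conditions on a smooth groupoid $G$ are equivalent:
\begin{enumerate}[(i)]
\item some \'etale groupoid is Morita equivalent to $G$;
\item the anchor $\alpha_x$ is injective for every $x\in G_0$;
\item the group $G_x^x$ is discrete for every $x\in G_0$.
\end{enumerate}
\end{st}

These are the \emph{foliation groupoids}. Theorem~2 of \cite{CM} is the
following theorem in the case where $G$ and $H$ are of this kind.

\begin{st}\label{main}
Let $G$ and $H$ be Morita equivalent smooth groupoids, not necessarily
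Hausdorff. Then
\[
HC_*\bigl(\Cc(G)\bigr)\cong HC_*\bigl(\Cc(H)\bigr),
\]
and the same holds for $HH_*$ and $HP_*$.
\end{st}

The proof also yields Proposition~2 of \cite{CM}, with an explicit contraction.

\begin{prop}\label{Hunital}
For every smooth groupoid $G$, the algebra $\Cc(G)$ is $H$-unital.
\end{prop}

\begin{rmks}\rm
(i) In \cite{CM} the isomorphisms are given by explicit formulas. This is also
the case here; see Remark~\ref{explicit}.

(ii) Both Theorem~\ref{main} and Proposition~\ref{Hunital} refer to the
completed chain groups of Section~\ref{sec1}. The $H$-unitality of $\Cc(G)$ for
the algebraic tensor product is a different statement, proved by Francis
\cite{Fr}.
\end{rmks}

\section{Proof of the characterisation theorem}\label{sec3}

The argument is that of \cite{CM}, shortened by leaving out the construction
of the foliation and the study of its leaves.

\paragraph{Proof of Theorem \ref{charact}:}
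Conditions (ii) and (iii) are equivalent because $\ker\alpha_x$ is the Lie
algebra of $G_x^x$. An essential equivalence $K\to G$ identifies each isotropy
group of $K$ with one of $G$, and every isotropy group of $G$ is conjugate to
one of these. So (iii) is Morita invariant. It holds for \'etale groupoids,
hence (i) implies (iii).

Assume (ii). Through any $x\in G_0$ choose a submanifold $S$ such that
$T_yG_0=T_yS\oplus\alpha(\mathfrak g_y)$ at $y=x$. After shrinking $S$, this
holds for all $y\in S$. Let $g$ be an arrow with target $y\in S$. Right
translation by $g$ identifies $\mathfrak g_y$ with $\ker(ds)_g$, and $\alpha_y$
with the restriction of $(dt)_g$. Thus $(dt)_g$ maps $\ker(ds)_g$
isomorphically onto a complement of $T_yS$, and so $\ker(ds)_g$ is a complement
of $T_gG^S=(dt)_g^{-1}(T_yS)$. This says that $s:G^S\to G_0$ is a local
diffeomorphism. Its image is an open set containing $x$.

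Choose countably many such $S_i$ for which these images cover $G_0$, and let
$\mu:\coprod S_i\to G_0$ be the obvious map. Then (\ref{surj}) is a surjective
local diffeomorphism. Hence $\mu^*G$ is \'etale and Morita equivalent to $G$.
\eop

\section{Proof of the invariance theorem}\label{sec4}

In the two lemmas below, $L$ is a smooth groupoid and $U\subset L_0$ is an open
and closed subset which meets every orbit. Then $L_U^U$ is open and closed in
$L$. We give it the restricted Haar system, so that $\Cc(L_U^U)$ is a
subalgebra of $\Cc(L)$.

\begin{lem}\label{section}
There is a linear map $\sigma:\Cc(L_1)\to\Cc(L_1\times L_1)$ such that:
\begin{enumerate}[(a)]
\item $m\sigma=\Id$;
\item $\sigma m=(m\otimes1)(1\otimes\sigma)$;
\item $\sigma(a)$ is supported in $L_U\times L^U$;
\item if $a$ is supported in $L_U^U$, then $\sigma(a)$ is supported in
$L_U^U\times L_U^U$.
\end{enumerate}
The map $\sigma$ is also defined, with the same properties, on functions of
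further variables, and it commutes with $m$ and $\sigma$ applied to those
variables.
\end{lem}

For a Lie group one can take $\sigma(a)(g,h)=\theta(h)\,a(gh)$ with
$\int\theta=1$. In a groupoid the product $gh$ may be undefined, so we first
move $h$ until its target is $s(g)$.

\paragraph{Proof:}
Every $x\in L_0$ is the source of an arrow with target in $U$. Since $t$ is a
submersion, this arrow has a connected Hausdorff neighborhood
$W\cong V\times D$ on which $t$ is the projection onto an open set
$V\subset U$. For $y\in V$ and $h\in W$, let $\gamma(y,h)\in W$ be the arrow
with target $y$ and with the same $D$-coordinate as $h$. In particular,
\[
\gamma(t(h),h)=h .
\]
Take $\theta\ge0$ in $\Cc(W)$, positive at the chosen arrow, and
$\chi\in\Cc(V)$ equal to $1$ on $t(\supp\theta)$. The smooth function
$I(z)=\int_{L_z}\theta(h)\,dh$ is positive near $x$.

It follows that there is a locally finite partition of unity $\{\lambda_i\}$ on
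$L_0$, and for each $i$ a choice $W_i,V_i,\gamma_i,\theta_i,\chi_i,I_i$ as
above, such that $I_i>0$ on $\supp\lambda_i$. Define
$\kappa_i\in\Cc(V_i\times W_i)$ by
\[
\kappa_i(y,h)=\chi_i(y)\,\theta_i(h)\,
(\lambda_i/I_i)\bigl(s(\gamma_i(y,h))\bigr).
\]
Then
\begin{equation}\label{norm}
\int_{L_z\cap W_i}\kappa_i(t(h),h)\,dh=\lambda_i(z)\qquad(z\in L_0).
\end{equation}
We put $\sigma=\sum_i\sigma_i$, where
\begin{equation}\label{sigma}
\sigma_i(a)(g,h)=\kappa_i(s(g),h)\;a\bigl(g\,\gamma_i(s(g),h)\bigr)
\end{equation}
on $L_{V_i}\times W_i$, and $\sigma_i(a)=0$ elsewhere.

Suppose first that $L_1$ is Hausdorff. The function (\ref{sigma}) vanishes
outside the image of the compact set
\[
\{(k,y,h)\in\supp a\times\supp\kappa_i:\ s(k)=s(\gamma_i(y,h))\}
\]
under the map $(k,y,h)\mapsto(k\gamma_i(y,h)^{-1},h)$. So it is smooth with
compact support in $L_{V_i}\times W_i$. It is zero unless $\supp\lambda_i$
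meets the compact set $s(\supp a)$, so the sum defining $\sigma(a)$ is finite.

For (a), note that $s(kh^{-1})=t(h)$. Hence, by (\ref{norm}),
\[
(m\sigma_ia)(k)=\int_{L_{s(k)}\cap W_i}\kappa_i(t(h),h)\,a(kh^{-1}h)\,dh
=\lambda_i(s(k))\,a(k),
\]
and we sum over $i$.

For (b), fix $(g,h)\in L_{V_i}\times W_i$ and write $\gamma=\gamma_i(s(g),h)$,
$\kappa=\kappa_i(s(g),h)$. The substitution $v=u\gamma$ and right invariance
give
\[
(\sigma_imF)(g,h)=\kappa\int_{L_{s(\gamma)}}F(g\gamma v^{-1},v)\,dv
=\kappa\int_{L_{s(g)}}F(gu^{-1},u\gamma)\,du .
\]
Since $s(u)=s(g)$, the last expression is
$\bigl((m\otimes1)(1\otimes\sigma_i)F\bigr)(g,h)$. Outside
$L_{V_i}\times W_i$ both sides vanish.

Property (c) holds because $s(g)$ and $t(h)$ lie in $V_i\subset U$. For (d), it
remains to see that $g\gamma\in L_U^U$ implies $t(g)\in U$ and $s(h)\in U$. The
first is clear. For the second, the connected set $s(W_i)$ contains
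$s(\gamma)\in U$, so it is contained in the open and closed set $U$.

Further variables are carried along unchanged in all these formulas. As
$\sigma_i$ is a substitution followed by multiplication by a function, and $m$
is an integration, operations on different variables commute, by Fubini's
theorem.

Now let $L_1$ be arbitrary. Write $\pi_i(g,h)=g\gamma_i(s(g),h)$. Formula
(\ref{sigma}) pulls back along the smooth map $\pi_i$ and multiplies by a
smooth function, so it is well defined on families of germs. If $O\subset L_1$
is a Hausdorff open set, then so is $\pi_i^{-1}(O)$, because
$(g,h)\mapsto(\pi_i(g,h),s(g),h)$ maps it injectively into
$O\times V_i\times W_i$. The argument on supports shows that $\sigma_i$ sends
$\Cc(O)$ to $\Cc(\pi_i^{-1}(O))$, and that $\sum_i\sigma_i(a)$ is a finite sum.
The identities need only be checked on generators. For $a\in\Cc(O)$, the
computation for (a) takes place in $\Cc(O)$. For (b), take
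$F\in\Cc(O_1\times O_2)$, with $O_1$, $O_2$ Hausdorff and so small that
$O_1O_2$ lies in a Hausdorff open set $O$. The computation then takes place in
$\Cc(\pi_i^{-1}(O))$. Properties (c) and (d) are unchanged. Further variables
and the commutation rule are treated in the same way, on products of small
Hausdorff open sets.
\eop

From now on we write $\sigma(a)=a'\otimes a''$. Properties (a) and (b) become
\begin{equation}\label{rules}
a'a''=a,\qquad (ac)'\otimes(ac)''=ac'\otimes c''.
\end{equation}
This is only a notation for composites of $m$, $\sigma$ and permutations of the
variables. The computations below use nothing but (\ref{rules}), associativity,
and the commutation of operations on different variables. They are therefore
valid for all chains.

\paragraph{Proof of Proposition \ref{Hunital}:}
Define $\xi:C_n(L)\to C_{n+1}(L)$ by
\[
\xi(a_0,\dots,a_n)=(-1)^n(a_0,\dots,a_{n-1},a_n',a_n'').
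\]
By (\ref{rules}), the last term of $b'\xi$ is the identity and the other terms
add up to $-\xi b'$. So $b'\xi+\xi b'=\Id$. Now take $L=G$ and $U=G_0$.
\eop

\begin{lem}\label{corner}
The inclusion $\Cc(L_U^U)\subset\Cc(L)$ induces isomorphisms in $HH_*$, $HC_*$
and $HP_*$.
\end{lem}

\paragraph{Proof:}
Define $\Phi:C_n(L)\to C_n(L)$ and, for $0\le i\le n$, maps
$\eta_i:C_n(L)\to C_{n+1}(L)$ by
\begin{align}
\Phi(a_0,\dots,a_n)&=(a_n''a_0',\ a_0''a_1',\ \dots,\ a_{n-1}''a_n'),
\label{Phi}\\
\eta_i(a_0,\dots,a_n)&=(a_0',\ a_0''a_1',\ \dots,\ a_{i-1}''a_i',\ a_i'',\
a_{i+1},\ \dots,\ a_n).\nonumber
\end{align}
We have $d_0\eta_0=\Id$ and $d_{n+1}\eta_n=\Phi$. Moreover:
\begin{itemize}
\item $d_j\eta_i=\eta_{i-1}d_j$ for $j<i$. Indeed, the left side contains
$a_j'a_j''a_{j+1}'\otimes a_{j+1}''$ where the right side contains
$(a_ja_{j+1})'\otimes(a_ja_{j+1})''$, and both equal
$a_ja_{j+1}'\otimes a_{j+1}''$.
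\item $d_i\eta_i=d_i\eta_{i-1}$ for $1\le i\le n$. Both sides have
$a_{i-1}''a_i$ in position $i$, and their other entries agree.
\item $d_j\eta_i=\eta_id_{j-1}$ for $j>i+1$. For $j\le n$ the two operations
involve different variables. For $j=n+1$ this is the rule
$a_na_0'\otimes a_0''=(a_na_0)'\otimes(a_na_0)''$.
\end{itemize}
Put $\eta=\sum_i(-1)^i\eta_i$. By the first and third identities, the terms of
$b\eta$ with $j\ne i,i+1$ cancel $\eta b$. By the second, the remaining terms
telescope. Thus
\begin{equation}\label{homotopy}
b\eta+\eta b=\Id-\Phi .
\end{equation}

By (c), each entry of (\ref{Phi}) is supported on arrows with target and source
in $U$, so $\Phi$ takes values in $C_*(L_U^U)$. By (d), both $\eta$ and $\xi$
preserve $C_*(L_U^U)$. On the quotient $C_*(L)/C_*(L_U^U)$ we therefore have
\[
b\eta+\eta b=\Id,\qquad b'\xi+\xi b'=\Id .
\]
So the quotient of the two cyclic bicomplexes has exact columns. By
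(\ref{columns}), each of its three total complexes is acyclic, and the long
exact homology sequence finishes the proof.
\eop

\paragraph{Proof of Theorem \ref{main}:}
It suffices to compare $K$ and $G$ when $\varphi:K\to G$ is an essential
equivalence. Let $L$ be the pullback of $G$ along
\[
(\Id,\varphi_0):\ G_0\sqcup K_0\rmap G_0 .
\]
The map (\ref{surj}) is a surjective submersion on each of the two pieces, so
$L$ is smooth, and both $G_0$ and $K_0$ meet every orbit of $L$. These two sets
are open and closed in $L_0$, and the restrictions of $L$ to them are $G$ and
$\varphi_0^*G\cong K$. By Lemma~\ref{corner}, both inclusions
\[
\Cc(K)\ \hookrightarrow\ \Cc(L)\ \hookleftarrow\ \Cc(G)
\]
induce isomorphisms in $HH_*$, $HC_*$ and $HP_*$.
\eop

\begin{rmk}\label{explicit}\rm
The map $\Phi$ commutes with $\tau$, and by (\ref{rules}) with every $d_j$. So
it is a map of cyclic bicomplexes from $L$ to $L_U^U$. It is a
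quasi-isomorphism on the even columns by (\ref{homotopy}) and the proof of
Lemma~\ref{corner}, and the odd columns are acyclic. Applying (\ref{columns})
to its cone, we see that it induces isomorphisms in all three theories. In the
situation of the last proof, take $U=G_0$ and restrict $\Phi$ to $C_*(K)$. We
obtain the explicit quasi-isomorphism
\[
C_n(K)\rmap C_n(G),\qquad
(a_0,\dots,a_n)\mapsto(a_n''a_0',\ a_0''a_1',\ \dots,\ a_{n-1}''a_n'),
\]
with $\sigma$ given by (\ref{sigma}). Taking $U=K_0$ gives one in the opposite
direction. For example, if $G$ is a point and $K$ is the pair groupoid of a
manifold, the displayed map is the trace
$(a_0,\dots,a_n)\mapsto\mathrm{Tr}(a_0\cdots a_n)$ of smoothing operators.
\end{rmk}

\end{document}
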